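\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathabx}

\newcommand{\pl}{\boxplus}
\newcommand{\mi}{\boxminus}
\newcommand{\del}{\setminus}
\newcommand{\ul}{\underline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Min}{Min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that stringent skew hyperfields are perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bowler and Pendavingh that vectors and covectors of a weak matroid over a stringent skew hyperfield are orthogonal.

The proof is a single induction on the ground set. It uses two facts about hypersums, both derived directly from the axioms: a hypersum that avoids $0$ is a singleton, and a hypersum $D$ that contains $0$ satisfies $D\pl D=D$. It needs no classification of stringent hyperfields, no residue matroids and no previously known case of the theorem.

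The same two facts yield the vector axioms for matroids over stringent skew hyperfields.
\end{abstract}
\maketitle

\section{Introduction}

Matroids over hyperfields, as defined by Baker and Bowler \cite{BB}, include linear spaces, ordinary matroids, oriented matroids and valuated matroids. Pendavingh \cite{Pen} extended the definition to skew hyperfields, whose multiplication need not commute. Such a matroid has circuits and cocircuits. A tuple orthogonal to all cocircuits is a {\em vector}, and a tuple orthogonal to all circuits is a {\em covector}. In the four classical examples every vector is orthogonal to every covector, a property which Dress and Wenzel \cite{DW} named {\em perfection}. For oriented matroids it is a form of Farkas' lemma.

Over a general hyperfield perfection fails, and even a circuit and a cocircuit need not be orthogonal. This is the difference between {\em weak} matroids, where their orthogonality is required only if the supports share at most three elements, and {\em strong} matroids, where it is always required. Matroids in this paper are weak.

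Call a skew hyperfield {\em stringent} if $a\pl b$ has just one element whenever $a\neq -b$. Bowler and Pendavingh \cite{BP} proved two theorems about this class. The first says that its members are perfect.

\begin{theorem}\label{thm:perfect}
Every vector of a left matroid over a stringent skew hyperfield is orthogonal to every covector.
\end{theorem}

The second describes the possible sets of vectors. It involves a composition $\circ$, which we recall in Section \ref{sec:axioms}, and we write $\ul V$ for the support of $V$.

\begin{theorem}\label{thm:axioms}
For a stringent skew hyperfield $H$ and a finite set $E$, the sets of vectors of left $H$-matroids on $E$ are precisely the sets $\cV\subseteq H^E$ with the following properties.
\begin{itemize}
\item[(V0)] $0\in\cV$.
\item[(V1)] $aV\in\cV$ for all $a\in H$ and $V\in\cV$.
\item[(V2)$'$] $V\circ W\in\cV$ for all $V,W\in\cV$ with $\ul{V\circ W}=\ul V\cup\ul W$.
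\item[(V3)] Whenever $V,W\in\cV$ and $V_e=-W_e\neq0$, some $Z\in\cV$ satisfies $Z\in V\pl W$ and $Z_e=0$.
\end{itemize}
\end{theorem}

Special cases are the vector axioms of oriented matroids \cite{OM} and of valuated matroids \cite{MT}. For a recent application of the results of \cite{BP}, see \cite{ORS}.

The proofs in \cite{BP} start from the classification of Bowler and Su \cite{BS}, by which a stringent skew hyperfield is an extension of the Krasner hyperfield, the sign hyperfield or a skew field by an ordered group. They construct a residue matroid, first in the valuated case and then in general, and appeal to the known theory in the three residue cases. For commutative $H$, Baker and Zhang \cite{BZ} gave a second proof of Theorem \ref{thm:perfect}. They adapt the method of \cite{DW} to strong matroids over tracts that satisfy a `strong fusion' axiom.

The purpose of this paper is to prove both theorems, in full generality, by direct computation with hypersums. Like \cite{DW} and \cite{BZ}, we allow the entries of a vector to be sums and use induction on minors. Two things make the argument short. First, we only eliminate a coordinate against an ordinary vector, scaled so that its entry there is $-1$. That step is a one-line inclusion, valid over every skew hyperfield (Lemma \ref{lem:pivot}). Second, over a stringent skew hyperfield a hypersum $D$ containing $0$ satisfies $D\pl D=D$ (Lemma \ref{lem:sums}), so that the induction closes with the identity
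$$A\pl B\pl D=(A\pl D)\pl(B\pl D).$$
The elimination axiom (V3) then follows because pairwise intersecting hypersums have a common element.

Section \ref{sec:general} contains the definitions and two lemmas that hold for all skew hyperfields. We prove the two theorems in Section \ref{sec:stringent}, and give the sources of the ideas in Section \ref{sec:related}. Beyond elementary matroid theory, the only result we import is the duality theorem by which cocircuits are defined.

\section{Matroids over hyperfields}\label{sec:general}

\subsection{Hyperfields}
A {\em skew hyperfield} is a set $H$ with an element $0$, a multiplication, and a hyperaddition which assigns a nonempty set $a\pl b\subseteq H$ to any $a,b\in H$. We identify $a$ with $\{a\}$, and put $A\pl B:=\bigcup_{a\in A,\,b\in B}a\pl b$ for $A,B\subseteq H$. The axioms are as follows.
\begin{itemize}
\item[(H0)] $\pl$ is commutative and associative, and $a\pl0=a$.
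\item[(H1)] Each $a$ has a unique negative $-a$ with $0\in a\pl(-a)$. We write $b\mi a:=b\pl(-a)$.
\item[(H2)] $c\in a\pl b$ if and only if $b\in c\mi a$.
\item[(H3)] $H^\star:=H\del\{0\}$ is a group under multiplication, and $0a=a0=0$.
\item[(H4)] $c(a\pl b)=ca\pl cb$ and $(a\pl b)c=ac\pl bc$.
\end{itemize}
They imply that $-a=(-1)a=a(-1)$.

A {\em hypersum} is a subset of $H$ of the form $a_1\pl\cdots\pl a_n$, the empty hypersum being $0$. A hypersum is {\em null} if it contains $0$. Let $\cS$ be the set of all hypersums. For $A=\bigboxplus_i a_i$ and $B=\bigboxplus_j b_j$, define
$$AB:=\bigboxplus_{i,j}a_ib_j.$$
This may be larger than the elementwise product, but by (H4) the two agree if $A$ or $B$ is given by a single term.

\begin{lemma}\label{lem:semiring}
The product $AB$ depends only on the sets $A$ and $B$. It is associative, it distributes over $\pl$ on both sides, and it preserves inclusion in each factor. In particular, $AB$ is null if $A$ or $B$ is null.
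\end{lemma}
\begin{proof}
We have $AB=\bigboxplus_j Ab_j=\bigboxplus_i a_iB$, where $Ab_j$ and $a_iB$ are elementwise products. The first expression involves $A$ only as a set, and is monotone in $A$. The second does the same for $B$. Associativity and distributivity follow by expanding both sides into terms. If $0\in A$, then $0=0B\subseteq AB$, and similarly if $0\in B$.
\end{proof}

We will use these rules without comment, together with the following consequence of (H1): the hypersum $A\mi B:=A\pl(-1)B$ is null if and only if $A$ meets $B$.

\subsection{Matroids over hyperfields}
Fix a finite set $E$. We regard $H^E$ as a subset of $\cS^E$. Hyperaddition, scalar multiplication and the relation $\in$ are applied to tuples coordinatewise. For $V,U\in\cS^E$ we put
$$\ul V:=\{e\in E:V_e\neq0\}\qquad\text{and}\qquad V\cdot U:=\bigboxplus_{e\in E}V_eU_e,$$
and we call $V$ {\em orthogonal} to $U$, written $V\perp U$, if $V\cdot U$ is null. For $\mathcal Q\subseteq H^E$, let $\Min\mathcal Q$ consist of those nonzero members of $\mathcal Q$ whose support is inclusion-minimal among the nonzero members.

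A {\em left $H$-matroid} on $E$ is given by a set $\cC\subseteq H^E$ of {\em circuits}, subject to these axioms.
\begin{itemize}
\item[(C0)] $0\notin\cC$.
\item[(C1)] $aX\in\cC$ for all $a\in H^\star$ and $X\in\cC$.
\item[(C2)] Any $X,Y\in\cC$ with $\ul X\subseteq\ul Y$ satisfy $Y=aX$ for some $a\in H^\star$.
\item[(C3)] Whenever $X,Y\in\cC$ form a modular pair and $X_e=-Y_e\neq0$, some $Z\in\cC$ satisfies $Z\in X\pl Y$ and $Z_e=0$.
\end{itemize}
Here $X,Y$ form a {\em modular pair} if $\ul X\neq\ul Y$ and no union of two distinct supports of circuits is a proper subset of $\ul X\cup\ul Y$. For a {\em right $H$-matroid}, scalars act on the right.

The duality theorem (\cite{BB}, and \cite[Section 3]{Pen} in the skew case) states that for each left $H$-matroid $M=(E,\cC)$ there is a unique right $H$-matroid $(E,\cD)$ such that the following hold.
\begin{itemize}
\item[(D1)] $\cC$ is closed under left multiplication by $H^\star$, and $\cD$ under right multiplication.
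\item[(D2)] The supports of the members of $\cC$ and of $\cD$ are, respectively, the circuits and the cocircuits of an ordinary matroid $\ul M$ on $E$.
\item[(D3)] $X\perp Y$ for all $X\in\cC$ and $Y\in\cD$ with $|\ul X\cap\ul Y|\leq3$.
\end{itemize}
The members of $\cD$ are the {\em cocircuits} of $M$.

Theorem \ref{thm:perfect} depends on these three properties alone. We therefore call any two sets $\cC,\cD\subseteq H^E$ satisfying (D1)--(D3) a {\em dual pair} on $E$, with circuits $\cC$ and cocircuits $\cD$, and we view left $H$-matroids as dual pairs. Exchanging $\cC$ with $\cD$ and reversing the multiplication of $H$ gives another dual pair. The word `dually' refers to this symmetry.

\subsection{Minors}
Let $M=(\cC,\cD)$ be a dual pair, and partition $E$ into sets $F,I,J$. The {\em minor} $M/I\del J$ has ground set $F$, and its circuits and cocircuits are
$$\Min\{X|_F: X\in\cC,\ X|_J=0\}\qquad\text{and}\qquad\Min\{Y|_F: Y\in\cD,\ Y|_I=0\}.$$
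This is again a dual pair. Indeed, (D1) is clear, (D2) is the usual description of $\ul M/I\del J$, and (D3) holds because the supports of such $X$ and $Y$ can meet only inside $F$.

\subsection{Vectors and covectors}
Let $M$ be a dual pair on $E$. We call $V\in\cS^E$ a {\em generalized vector} of $M$ if $V\perp Y$ for every cocircuit $Y$, and $U\in\cS^E$ a {\em generalized covector} if $X\perp U$ for every circuit $X$. Those which lie in $H^E$ are the {\em vectors} and {\em covectors}. The set of vectors is denoted $\cV(M)$.

Write $V^{(e)}$ for the tuple obtained from $V$ by replacing $V_e$ with $0$. Thus
$$V^{(e)}\cdot U=V\cdot U^{(e)}\qquad\text{and}\qquad V\cdot U=V^{(e)}\cdot U\pl V_eU_e.$$
The next lemma is one step of Gaussian elimination.

\begin{lemma}\label{lem:pivot}
If $V$ is a generalized vector and $X$ is a vector with $X_e=-1$, then
$$W:=V^{(e)}\pl V_eX^{(e)}$$
is a generalized vector with $W_e=0$. Dually, if $U$ is a generalized covector and $Z$ is a covector with $Z_e=-1$, then $U^{(e)}\pl Z^{(e)}U_e$ is a generalized covector.
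\end{lemma}
\begin{proof}
Let $Y$ be a cocircuit. Since $X\cdot Y=X^{(e)}\cdot Y\mi Y_e$ is null, we have $Y_e\in X^{(e)}\cdot Y$. Hence
\[
W\cdot Y=V^{(e)}\cdot Y\pl V_e(X^{(e)}\cdot Y)\supseteq V^{(e)}\cdot Y\pl V_eY_e=V\cdot Y\ni0.\qedhere
\]
\end{proof}

\section{Matroids over stringent hyperfields}\label{sec:stringent}

\subsection{Stringent hyperfields}
From now on, $H$ is a stringent skew hyperfield.

\begin{lemma}\label{lem:sums}
The hypersums of $H$ have the following properties.
\begin{itemize}
\item[(S1)] A hypersum which is not null is a singleton.
\item[(S2)] If $D$ is a null hypersum, then $D\pl D=D$.
\end{itemize}
\end{lemma}
\begin{proof}
We claim that for all $a,b\in H$, the set $T:=b\pl a\mi a$ equals $\{b\}$ or $a\mi a$. Note that $b\in T$. If $b\neq-a$, then $b\pl a$ is a single element $c$, and $T=c\mi a$ is a singleton unless $c=a$. The case $b\neq a$ is symmetric. Finally, let $b=a=-a$. Then $T$ is the union of the sets $c\mi a$ for $c\in a\pl a$. Each of these contains $a$ by (H2), and so equals $\{a\}$ unless $c=a$. Thus $T$ is $\{a\}$ or $a\mi a$, which proves the claim.

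By the claim and induction on the number of terms, each hypersum is a singleton or has the form $a\mi a$. This gives (S1). It also shows that each null hypersum $D$ has the form $a\mi a$, as $0=0\mi0$. So $b\pl D\subseteq D$ for all $b\in D$ by the claim, with equality for $b=0$. This gives (S2).
\end{proof}

\subsection{Perfection}
Theorem \ref{thm:perfect} is contained in part (b) of the following statement. Part (a) says that weak matroids over $H$ are strong.

\begin{theorem}\label{thm:main}
Let $M$ be a dual pair on $E$ over a stringent skew hyperfield. Then
\begin{itemize}
\item[(a)] $X\perp Y$ for every circuit $X$ and every cocircuit $Y$;
\item[(b)] $V\perp U$ for every generalized vector $V$ and every generalized covector $U$.
\end{itemize}
\end{theorem}
\begin{proof}
We use induction on $|E|$.

(a) Suppose not, and choose $X\not\perp Y$ with $F:=\ul X\cap\ul Y$ minimal. Then $|F|\geq4$ by (D3). Let $P$ consist of two elements of $F$. In $\ul M$, the set $(\ul X\del F)\cup P$ is independent and the set $\ul Y\del P$ is coindependent. As they are disjoint, some basis $B$ contains the first and avoids the second. Put $I:=B\del F$, $J:=E\del(B\cup F)$ and $N:=M/I\del J$. Then $X|_J=0$ and $Y|_I=0$. The matroid $\ul N$ has basis $P$, so its rank and corank are at least $2$, and all its circuits and cocircuits are proper subsets of $F$. In particular $F\neq E$, since otherwise $F=\ul X$ would be a circuit of $\ul N=\ul M$.

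Each cocircuit of $N$ has the form $Z|_F$ for a cocircuit $Z$ of $M$ with $Z|_I=0$. Then $\ul X\cap\ul Z$ is a proper subset of $F$, so $X|_F\cdot Z|_F=X\cdot Z$ is null by the choice of $F$. Thus $X|_F$ is a vector of $N$, and likewise $Y|_F$ is a covector. By (b) for $N$, the hypersum $X\cdot Y=X|_F\cdot Y|_F$ is null, a contradiction.

(b) The case $E=\emptyset$ is trivial. If $E=\{e\}$, then $e$ is a loop or a coloop, so $U_e$ or $V_e$ is null, and so is $V_eU_e$. Let $|E|\geq2$. The induction hypothesis gives the following.
\begin{itemize}
\item[$(*)$] A generalized vector and a generalized covector of $M$ are orthogonal if one of them has an entry equal to $0$.
\end{itemize}
Indeed, if the generalized vector is $0$ at $e$, then the two restrictions to $E\del e$ are a generalized vector and a generalized covector of $M\del e$, with the same product. In the other case we use $M/e$.

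Suppose that $V\not\perp U$. We claim that $U^{(e)}$ is a generalized covector for each $e\in E$. If not, there is a circuit $X$ such that $S:=X\cdot U^{(e)}$ is not null. As $X\perp U$, we have $X_e\neq0$, and we may scale $X$ so that $X_e=-1$. Now $S$ is a singleton by (S1), and $S\mi U_e=X\cdot U$ is null, so $S\subseteq U_e$. By (a), $X$ is a vector. Applying $(*)$ to the generalized vector $W$ of Lemma \ref{lem:pivot}, we find
$$0\in W\cdot U=V^{(e)}\cdot U\pl V_eS\subseteq V^{(e)}\cdot U\pl V_eU_e=V\cdot U.$$
This contradiction proves the claim. Dually, $V^{(f)}$ is a generalized vector for each $f\in E$.

Take distinct $e,f\in E$. By $(*)$, the three hypersums
$$D:=V^{(f)}\cdot U^{(e)},\qquad V^{(f)}\cdot U=V_eU_e\pl D,\qquad V\cdot U^{(e)}=V_fU_f\pl D$$
are null. But then (S2) shows that
$$V\cdot U=V_eU_e\pl V_fU_f\pl D=(V_eU_e\pl D)\pl(V_fU_f\pl D)$$
is null as well, a contradiction.
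\end{proof}

\subsection{Vector axioms}\label{sec:axioms}
We turn to Theorem \ref{thm:axioms}. The elimination axiom will come from the next lemma.

\begin{lemma}\label{lem:helly}
For each generalized vector $A$ of a left $H$-matroid there is a vector $V$ with $V\in A$.
\end{lemma}
\begin{proof}
It suffices to show that any one entry $A_e$ can be replaced by an element $a\in A_e$ so that the result is still a generalized vector. For each cocircuit $Y$ with $Y_e=-1$, put $S_Y:=A\cdot Y^{(e)}$. Every cocircuit is either $0$ at $e$ or a right multiple of such a $Y$, so we need an element $a$ common to $A_e$ and all the $S_Y$.

These hypersums intersect pairwise. Indeed, $S_Y\mi A_e=A\cdot Y$ is null. Moreover, any two such cocircuits $Y,Z$ are covectors by Theorem \ref{thm:main}(a), so $Y^{(e)}\mi Z^{(e)}$ is a generalized covector by Lemma \ref{lem:pivot}, and
$$S_Y\mi S_Z=A\cdot(Y^{(e)}\mi Z^{(e)})$$
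is null by Theorem \ref{thm:main}(b). If one of the hypersums is a singleton, its element therefore lies in all of them. Otherwise they all contain $0$, by (S1).
\end{proof}

The {\em composition} of $a,b\in H$ is
$$a\circ b:=\begin{cases}c&\text{if }a\pl b=\{c\},\\ a&\text{if }b=-a\text{ and }a\in a\mi a,\\ 0&\text{otherwise,}\end{cases}$$
and tuples are composed coordinatewise. This is the operation of \cite{BP}. There the second case is phrased as the condition that the residue of $H$ is the Krasner or the sign hyperfield. These are exactly the residues in which $1\in1\mi1$.

\begin{lemma}\label{lem:comp}
Let $V,W,Y\in H^E$ satisfy $V\perp Y$, $W\perp Y$ and $\ul{V\circ W}=\ul V\cup\ul W$. Then $V\circ W\perp Y$.
\end{lemma}
\begin{proof}
Let $P:=\{e\in E:V_e=-W_e\neq0\}$ and $D:=V\cdot Y$. For $e\notin P$ we have $V_e\circ W_e=V_e\pl W_e$. For $e\in P$, the condition on supports forces $V_e\circ W_e=V_e\in V_e\mi V_e$. Then also $W_e=-V_e\in V_e\mi V_e$, and since $-V_eY_e\in V^{(e)}\cdot Y$, we get
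$$W_eY_e\in V_eY_e\mi V_eY_e\subseteq V_eY_e\pl V^{(e)}\cdot Y=D.$$
As $D$ is null, (S2) gives $\bigboxplus_{e\in P}W_eY_e\subseteq D$. Hence
\[
(V\circ W)\cdot Y=D\pl\bigboxplus_{e\notin P}W_eY_e\supseteq W\cdot Y\ni0.\qedhere
\]
\end{proof}

For the sufficiency of the axioms we need to decompose a tuple into smaller ones.

\begin{lemma}\label{lem:decomp}
Let $\cV\subseteq H^E$ satisfy (V1) and (V3), and let $V\in\cV\del\Min\cV$ be nonzero. Then $V=X\circ Z$ for some $X,Z\in\cV$ whose supports are proper subsets of $\ul V$. In particular, $\ul V=\ul X\cup\ul Z$.
\end{lemma}
\begin{proof}
Multiplying a coordinate on the right by an element of $H^\star$ respects $\pl$, $\circ$ and left scalar multiplication, so we may assume that $V\in\{0,1\}^E$. Call $x\in H$ {\em large} if $x\mi1=x$. Neither $0$ nor $1$ is large. By (V1) there is an $X\in\cV$ whose support is a proper subset of $\ul V$ and which has an entry $X_e=1$. Choose such an $X$ with as few large entries as possible.

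Suppose that an entry $x:=X_f$ is large. By (V1) and (V3) there is an $X'\in\cV$ with $X'\in V\mi x^{-1}X$ and $X'_f=0$. Its support lies in $\ul V\del f$, and $X'_e\in x^{-1}(x\mi1)=\{1\}$. Consider a large entry $y:=X'_g$. From $y\in1\mi x^{-1}X_g$ and (H2) we get $-x^{-1}X_g\in y\mi1=\{y\}$, so $X_g=-xy$. Multiplying $y\mi1=y$ on the left by $-x$ gives $X_g\pl x=X_g$. Hence
$$X_g\mi1=X_g\pl x\mi1=X_g\pl x=X_g,$$
and $X_g$ is large too. Since $X'_f=0$, the tuple $X'$ has fewer large entries than $X$, a contradiction.

So $X$ has no large entries. By (V1) and (V3) there is a $Z\in\cV$ with $Z\in V\mi X$ and $Z_e=0$, and its support lies in $\ul V\del e$. Let $g\in\ul V$. Then $1\in X_g\pl Z_g$ by (H2), so $X_g\circ Z_g=1$ if $Z_g\neq-X_g$. If $Z_g=-X_g$, then $X_g\in X_g\mi1$, again by (H2). As $X_g$ is not large, stringency forces $X_g=1$. Thus $1\in1\mi1$, and $X_g\circ Z_g=1$ in this case as well.
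\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axioms}]
Necessity: Let $\cV=\cV(M)$. Axioms (V0) and (V1) are immediate, and Lemma \ref{lem:comp} gives (V2)$'$. For $V,W,e$ as in (V3), Lemma \ref{lem:pivot} with $X=V_e^{-1}W$ shows that $V^{(e)}\pl W^{(e)}$ is a generalized vector. By Lemma \ref{lem:helly} it contains a vector $Z$, and then $Z\in V\pl W$ and $Z_e=0$.

Sufficiency: Let $\cV$ satisfy the axioms, and put $\cC:=\Min\cV$. Then (C0) and (C1) hold. For (C2), let $X,Y\in\cC$ with $\ul X\subseteq\ul Y$, and scale $X$ so that $X_e=Y_e\neq0$ for some $e$. By (V3), $\cV$ contains a $Z\in Y\mi X$ with $Z_e=0$. Minimality of $\ul Y$ forces $Z=0$, so $X=Y$. For (C3), let $X,Y$ be a modular pair with $X_e=-Y_e\neq0$, and take $Z\in\cV$ with $Z\in X\pl Y$ and $Z_e=0$. Then $Z\neq0$, as $\ul X\neq\ul Y$. If $Z\notin\cC$, then repeated use of Lemma \ref{lem:decomp} writes $\ul Z$ as a union of at least two distinct supports of members of $\cC$. This contradicts modularity, as $\ul Z\subseteq(\ul X\cup\ul Y)\del e$. So $M:=(E,\cC)$ is a left $H$-matroid.

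We have seen that $\cV(M)$ satisfies the axioms too, and we claim that $\Min\cV(M)=\cC$. Circuits are vectors by Theorem \ref{thm:main}(a). The support of a nonzero vector meets no cocircuit of $\ul M$ in exactly one element, so it is dependent. Hence $\Min\cV(M)$ consists of the vectors whose support is a circuit of $\ul M$. It contains $\cC$ and satisfies (C2) by the previous paragraph, so it equals $\cC$.

By Lemma \ref{lem:decomp} and induction on the size of the support, any set satisfying the axioms is obtained from $0$ and its members of minimal support by closing under the compositions allowed in (V2)$'$. Therefore $\cV=\cV(M)$.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Fuzzy rings and fusion rules}
The closest predecessor of Theorem \ref{thm:main}(b) is the theorem of Baker and Zhang \cite{BZ} that strongly fused tracts are perfect, which is in turn modelled on Dress and Wenzel \cite{DW}. The outline of our induction comes from these papers: admit generalized vectors, pass to a minor by eliminating a coordinate, and compare $V\cdot U$ with the sums obtained by omitting one or two terms. The theorem of Baker and Zhang also covers objects that are not hyperfields, such as partial fields.

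For stringent hyperfields, their route has more stages and is confined to the commutative case. They quote (S1) from \cite{BP}, deduce a fusion rule for formal sums, and prove perfection for strong matroids. Weak matroids are then covered by a theorem of \cite{BB}. Elimination is done with a wedge product, of the form $W_eV-V_eW$, of two arbitrary generalized vectors or covectors. In our proof Lemma \ref{lem:pivot} replaces the wedge product, and its proof needs neither commutativity nor stringency. Lemma \ref{lem:sums} replaces the fusion rule. It matters here that hypersums are sets, since (S2) is false for formal sums.

That perfection makes weak matroids strong is due to \cite{DW} and \cite{BB}. The minor of rank $2$ in the proof of Theorem \ref{thm:main}(a) is the one used for this purpose in \cite{BP}.

\subsection{Hypersums}
The semiring of Lemma \ref{lem:semiring} is studied by Akian, Gaubert and Rowen \cite{AGR}. Both parts of Lemma \ref{lem:sums} can also be read off from the classification of Bowler and Su, and the case of our claim in which $b\pl a\mi a$ is not null occurs as a step in \cite[Section 3]{BS}. Maxwell and Smith \cite{MS} use hypersums as coefficients in Fourier--Motzkin elimination over ordered stringent hyperfields. The pairwise comparison of constraints in Lemma \ref{lem:helly} is an argument of the Fourier--Motzkin type.

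\subsection{Composition and elimination}
Anderson \cite{And} discusses composition and elimination over general tracts, and shows that elimination can fail there. In \cite{BP}, axiom (V3) is derived from two Farkas-type alternatives, the choice between them depending on the residue of $H$. These rest on a decomposition of vectors into circuits and on a description of the vectors of minors. Lemma \ref{lem:helly} takes the place of that chain of results. The extremal choice in Lemma \ref{lem:decomp} imitates the conformal decomposition of vectors of oriented matroids \cite[Section 3.7]{OM}. Over the sign hyperfield, the only large element is $-1$.

\end{document}
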